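\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of singularity formation for scalar stretching equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Bianchini and Elgindi proved a blow-up criterion for
\[\partial_t\omega=\omega R(\omega),\]
where $R$ is a linear operator. By a separate and longer argument they obtained blow-up from smooth non-negative data in the dissipative case $R=R_1^2$. We simplify both proofs. The criterion follows from one integration of $y\geq 1+\log y$. The dissipative theorem is then a special case of the criterion, with a weight that is constant on each of a row of discs. The same construction works for every non-constant smooth homogeneous multiplier of degree zero.
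\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In many fluid models a quantity is amplified at a rate that depends linearly, and non-locally, on the quantity itself. Keeping only this effect leads to
\[\partial_t\omega=\omega R(\omega).\]
The Hilbert transform gives the vorticity model of Constantin, Lax and Majda \cite{CLM}. The square $R_1^2$ of a Riesz transform gives a model for complex fluids studied by Constantin and Sun \cite{CS}, in which non-negative solutions dissipate an energy. Bianchini and Elgindi \cite{BE} found a condition for blow-up that applies to general $R$ and depends on the choice of a weight. They also proved that the dissipation in the Constantin--Sun model does not prevent blow-up. Since $R_1^2$ is a negative operator, their condition appeared unsuited to this second result, and they gave it its own proof, which occupies much of their paper. We know of no other proof. Our aim is to prove both results in full by elementary means and, above all, to show that the second follows from the first.

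\subsection{Plan of the Paper}

Section \ref{General} proves the criterion, Theorem \ref{Criterion}. Its original proof is already short, and the gain there is modest. The main simplification is in Section \ref{Dissipative}, where an explicit weight (Theorem \ref{WeightTheorem}) gives blow-up for the dissipative equation (Theorem \ref{Blowup}). These are Theorems 2.1, 3.2 and 3.1 of \cite{BE}, respectively. No result of \cite{BE} is used. An extension to other operators, Theorem \ref{Extension}, closes that section and is not needed for the rest.

\section{The General Criterion}\label{General}

Let $d\geq1$, and let $R$ be a linear operator on $L^2(\R^d)$, not necessarily bounded, with formal adjoint $R^*$. We study
\begin{equation}\label{eq:general}
\partial_t\omega=\omega R(\omega),\qquad \omega(0,\cdot)=\omega_0,
\end{equation}
under the assumption introduced in \cite{BE}.

\begin{hypothesis}
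There is a weight $0\leq W\in L^1(\R^d)$, with $R^*W$ defined, such that $\omega_0R^*W\geq0$ and
\[0<\int\omega_0R^*W<\infty,\qquad
J:=\frac{1}{\|W\|_{L^1}}\int_{\{W>0\}}W\log\frac{\omega_0R^*W}{W}>-\infty.\]
\end{hypothesis}

For an arbitrary $R$ one has to say what is required of a smooth solution on $[0,T]$. We need only the properties on which the proof in \cite{BE} also rests: the equation can be integrated in time at each point, and $R$ can be moved onto the weight. That is,
\begin{equation}\label{eq:smooth}
\omega=\omega_0e^{u}\ \text{ with }\ u:=\int_0^tR\omega\,ds,\qquad
WR\omega\in L^1([0,T]\times\R^d),\qquad
\int WR\omega=\int\omega R^*W.
\end{equation}
We will verify these properties when we apply the criterion.

\begin{theorem}\label{Criterion}
Under the Hypothesis, every smooth solution of \eqref{eq:general} becomes singular in finite time. More precisely, if it is smooth on $[0,T]$, then $T\leq e^{-J}$.
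\end{theorem}

\begin{proof}
Normalize $W$ so that $d\mu=W\,dx$ is a probability measure, and put $h=\omega_0R^*W/W$ where $W>0$. Since $\log h\leq h$, the Hypothesis gives $\log h\in L^1(\mu)$. We use in turn \eqref{eq:smooth} with Fubini's theorem, the sign of $\omega_0R^*W$, and $y\geq1+\log y$:
\begin{align*}
\int_0^T\!\!\int u\,d\mu\,dt
=\int_0^T\!\!\int(T-t)\,\omega R^*W\,dx\,dt
&\geq\int_0^T\!\!\int(T-t)\,he^u\,d\mu\,dt\\
&\geq\int_0^T\!\!\int\big(1+\log(T-t)+\log h+u\big)\,d\mu\,dt.
\end{align*}
The integral of $u$ is finite and cancels. What remains is $0\geq T\log T+TJ$.
\end{proof}

\begin{remark}
The idea of exploiting the convexity of the exponential against $W\,dx$ comes from \cite{BE}, where Jensen's inequality leads to a non-linear differential inequality. The factor $T-t$ removes that step. It is borrowed from the test function method for non-existence; see \cite{BP,MP}. The proof is unchanged on $\mathbb{T}^d$.
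\end{remark}

\section{The dissipative equation}\label{Dissipative}

Let $R_1^2$ be the Fourier multiplier on $\R^2$ with symbol $-\xi_1^2/|\xi|^2$, and consider
\begin{equation}\label{eq:CS}
\partial_t\omega=\omega R_1^2\omega,\qquad\omega(0,\cdot)=\omega_0\geq0.
\end{equation}
Both $\|\omega\|_{L^1}$ and $\|R_1\omega\|_{L^2}$ are non-increasing in time. The following theorem of \cite{BE} settled a question from \cite{CS}.

\begin{theorem}\label{Blowup}
For some non-negative $\omega_0\in C_c^\infty(\R^2)$, the unique smooth solution of \eqref{eq:CS} becomes singular in finite time.
\end{theorem}

To apply Theorem \ref{Criterion} with $\omega_0\geq0$, we need $R_1^2W>0$ wherever $W>0$. The negativity of $R_1^2$ rules this out for $W\in L^2$, but not for $W\in L^p$ with $p$ close to $1$.

\begin{theorem}\label{WeightTheorem}
There are $p\in(1,2)$ and a non-zero, non-negative, compactly supported $W\in L^1\cap L^p(\R^2)$ such that
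\[R_1^2W\geq W\quad\text{almost everywhere on the support of }W.\]
\end{theorem}

The proof in \cite{BE} expands $\omega$ in angular Fourier modes, solves the Poisson equation mode by mode, and controls all modes by the second one. It then applies Jensen's inequality in the angle, builds a radial weight for an operator of Hardy type, and applies Jensen's inequality again. We replace these steps by the formula for $R_1^2$ of a disc and a geometric series.

We keep one idea from that proof: the weight should lie in a cone and be barely integrable at the vertex. Our parameter $1-q$ below plays the part of the small exponent $\alpha$ in \cite{BE}, which goes back to \cite{E}. Sequences of bubbles shrinking to a point are familiar from work on the Euler equations \cite{BL,CMZ}. Weights whose singular integral is large in absolute value on part of their support were constructed, for a different purpose, in \cite{RT,CrS}.

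We use two textbook facts. First, $R_1^2$ is bounded on $L^p$ for $1<p<\infty$ \cite[Chapters II and III]{Stein}. Being symmetric on $L^2$, it therefore satisfies
\begin{equation}\label{eq:dual}
\int fR_1^2g=\int gR_1^2f\qquad(f\in L^p,\ g\in L^{p'}).
\end{equation}
Second, \eqref{eq:CS} is an ordinary differential equation in the Banach algebra $H^2\subset L^2\cap L^\infty$. It has a unique maximal solution $\omega\in C^1([0,T^*);H^2)$, and $\omega=\omega_0\exp\int_0^tR_1^2\omega$. The usual product estimate gives
\[\frac{d}{dt}\|\omega\|_{H^m}\leq C_m\big(\|\omega\|_{L^\infty}+\|R_1^2\omega\|_{L^\infty}\big)\|\omega\|_{H^m}\qquad(m\geq2).\]
So for $\omega_0\in C_c^\infty$ the solution is smooth on $[0,T^*)$, and $T^*<\infty$ forces $\int_0^{T^*}\|R_1^2\omega\|_{L^\infty}\,dt=\infty$.

\subsection{One disc}

By Newton's theorem, a uniform disc acts on its exterior as a point mass. Set
\[K(y)=\frac{y_1^2-y_2^2}{|y|^4}.\]

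\begin{lemma}\label{Disc}
If $D$ is the disc with center $c$ and radius $r$, then almost everywhere
\[2R_1^2\one_D(x)=\begin{cases}-1,&x\in D,\\ r^2K(x-c),&x\notin D.\end{cases}\]
\end{lemma}

\begin{proof}
Take $c=0$. Let $\psi=|x|^2/4$ in $D$ and $\psi=\frac{r^2}{4}+\frac{r^2}{2}\log\frac{|x|}{r}$ outside. Then $\nabla\psi$ is Lipschitz, $\Delta\psi=\one_D$, and the right-hand side above is $g=-2\partial_1^2\psi$. Since $g\in L^2$ and $\Delta g=-2\partial_1^2\one_D$, the Fourier transform gives $g=2R_1^2\one_D$.
\end{proof}

\subsection{A row of discs}

The kernel $K$ is positive near the horizontal axis. If we place discs along that axis, the only negative contribution on each disc is its own. We give the discs slowly decreasing masses, so that the smaller discs together outweigh it.

\begin{proof}[Proof of Theorem \ref{WeightTheorem}]
For $j\geq0$, let $D_j$ be the open disc with radius $r_j=4^{-j}$ and center $c_j=(4r_j,0)$. These discs are disjoint, since $3r_j<x_1<5r_j$ on $D_j$. Define
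\begin{equation}\label{eq:W}
W=\sum_{j\geq0}\frac{q^j}{r_j^2}\,\one_{D_j},\qquad q=\frac{125}{126}.
\end{equation}
The $j$-th term has $L^p$ norm $\pi^{1/p}(16^{1-1/p}q)^j$. Hence the series converges in $L^1$ and in $L^p$ for some $p\in(1,2)$, and $R_1^2$ may be applied term by term.

Let $x\in D_j$ and $y=x-c_k$ with $k\neq j$. Then $|y_2|<r_j$ and $|y_1|>2r_j$, so $y_1^2-y_2^2\geq\frac35|y|^2$ and $K(y)>0$. If $k>j$, then also $|y|<5r_j$, so $K(y)\geq\frac{3}{125}r_j^{-2}$. By Lemma \ref{Disc}, for almost every $x\in D_j$,
\[2R_1^2W(x)=-\frac{q^j}{r_j^2}+\sum_{k\neq j}q^kK(x-c_k)
\geq\frac{q^j}{r_j^2}\Big(-1+\frac{3}{125}\cdot\frac{q}{1-q}\Big)=2W(x).\]
The discs cover the support of $W$ up to a null set.
\end{proof}

\subsection{Smooth data on the discs}

The Hypothesis needs a lower bound only on the logarithm of the data. This leaves room for $\omega_0$ to vanish to infinite order at the origin and on each circle.

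\begin{proof}[Proof of Theorem \ref{Blowup}]
Let $\chi(x)=\exp\big(-(1-|x|^2)^{-1/2}\big)$ for $|x|<1$, and $\chi=0$ elsewhere. This function is smooth, and $\log\chi$ has mean $-2$ on the unit disc. Put
\[\omega_0(x)=\sum_{j\geq0}e^{-j^2}\chi\Big(\frac{x-c_j}{r_j}\Big).\]
The $j$-th term has $C^m$ norm at most $C_m4^{jm}e^{-j^2}$, so $0\leq\omega_0\in C_c^\infty(\R^2)$.

Take $W$ from \eqref{eq:W}. Since $\omega_0$ vanishes off the discs, $\omega_0R_1^2W\geq\omega_0W\geq0$ almost everywhere. Thus $\int\omega_0R_1^2W$ is positive, and it is finite because $R_1^2W\in L^p$. Moreover,
\[\int_{\{W>0\}}W\log\frac{\omega_0R_1^2W}{W}\geq\int_{\{W>0\}}W\log\omega_0=-\pi\sum_{j\geq0}q^j(j^2+2)>-\infty.\]
So the Hypothesis holds. For $T<T^*$, the function $R_1^2\omega$ is bounded on $[0,T]\times\R^2$, and $\omega(t)\in H^2\subset L^{p'}$. Together with \eqref{eq:dual}, this gives \eqref{eq:smooth}. Theorem \ref{Criterion} yields $T^*\leq e^{-J}<\infty$.
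\end{proof}

\begin{remark}
Two details differ from \cite{BE}. The cone there is vertical. By Lemma \ref{Disc}, that orientation suits $R_2^2$, and exchanging the coordinates turns one problem into the other. Also, the radial weight there is positive on all of $(0,\infty)$, so a further truncation is needed to reach compactly supported data. The weight \eqref{eq:W} has compact support from the start.
\end{remark}

\subsection{Other singular integrals}

Lemma \ref{Disc} makes the constants explicit, but scaling alone is enough for the argument.

\begin{theorem}\label{Extension}
Let $R$ be a Fourier multiplier on $\R^d$ that preserves real functions. Suppose its symbol is smooth away from the origin, homogeneous of degree zero, and not constant. Then for some non-negative $\omega_0\in C_c^\infty(\R^d)$, the solution of \eqref{eq:general} becomes singular in finite time.
\end{theorem}

\begin{proof}
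By \cite[Chapters II and III]{Stein}, $R$ and $R^*$ are bounded on $L^p$ for $1<p<\infty$, and $R^*f=af+\mathrm{p.v.}\,G*f$. Here $a$ is a constant, and $G$ is smooth away from the origin, homogeneous of degree $-d$, and of mean zero on the unit sphere. In our case $G$ is real and non-zero, so it is positive on some closed ball $B\not\ni0$. Shrink $B$ so that the balls $2^{-j}B$ are disjoint.

Fix a smooth $\phi\geq0$ supported in $B$ with $\int\phi=1$, and let $\phi_k=2^{kd}\phi(2^k\cdot)$ for $k\in\mathbb{Z}$. Since $R^*\phi$ is bounded, scaling gives $|R^*\phi_k|\leq C2^{kd}$. As $k\to+\infty$,
\[R^*\phi_k(y)=\int G(y-2^{-k}z)\phi(z)\,dz\longrightarrow G(y)\]
uniformly on $B$. Hence there are $\kappa>0$ and $k_0\geq0$ with $R^*\phi_k\geq\kappa$ on $B$ for $k\geq k_0$.

For $\frac34\leq q<1$, the series $W=\sum_{j\geq0}q^j\phi_j$ converges in $L^1$ and in $L^p$ for some $p\in(1,2)$. For $j\geq0$ and almost every $y\in B$,
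\[\frac{R^*W(2^{-j}y)}{q^j2^{jd}}=\sum_{k\geq-j}q^kR^*\phi_k(y)\geq\frac{\kappa q^{k_0}}{1-q}-C\sum_{k<k_0}(2^dq)^k.\]
The last sum is bounded uniformly in $q$, because $\frac32\leq2^dq\leq2^d$. For $q$ close to $1$ the right-hand side exceeds $\max\phi$, and then $R^*W\geq W$ on every ball $2^{-j}B$ with $j\geq0$. The smooth function $\omega_0=\sum_{j\geq0}e^{-j^2}\phi(2^j\cdot)$ vanishes off these balls and satisfies
\[\int_{\{W>0\}}W\log\omega_0=\sum_{j\geq0}q^j\Big(\int\phi\log\phi-j^2\Big)>-\infty.\]
We conclude as for Theorem \ref{Blowup}, with the algebra $H^d(\R^d)$ in place of $H^2(\R^2)$.
\end{proof}

\section{Closing Remarks}

It is observed in \cite{BE} that non-negative solutions stay bounded when $R=-\mathrm{Id}$. Positive multiples of the identity plainly give blow-up. So by Theorem \ref{Extension}, the operators $-c\,\mathrm{Id}$ with $c\geq0$ are the only real smooth homogeneous multipliers of degree zero for which all non-negative $C_c^\infty$ data give global solutions.

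The question in \cite{BE} about strictly positive solutions of \eqref{eq:CS} on $\mathbb{T}^2$ is not answered here, and Theorem \ref{Criterion} cannot answer it. For such data the Hypothesis would require $R_1^2W$ to be non-negative and non-zero, whereas it has mean zero.

\end{document}
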